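# Remote Estimation over Networks: The Age of Information Determines the Error up to a Sharp Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian signal is sampled, and the samples reach an estimator through a network that may delay, drop and reorder them. If the sampler ignores the signal, the mean square error is a function of the age of information. A sampler that watches the signal can do better, but its advantage has been quantified only for special channels. We bound this advantage for all networks in which the fate of a packet does not depend on the later course of the signal. For the Wiener process, under every causal sampler and every estimator, the average error is at least the average age divided by $5+2\sqrt6$. Age-optimal sampling is therefore always within 10 dB of the best joint design of sampler and estimator, and the constant cannot be improved. The same constant holds for every Gaussian signal with a concave age penalty, Markov or not, and the sharp constant tends to one as the effective dimension grows. With other constants, the result extends to more general signals and to networks that preempt or inspect packets. For sample-and-hold estimation of the Wiener process, error and age are comparable in every causal system.

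## I. Introduction

An observer watches a Wiener process $W_t$ and sends packets about it to an estimator. Packet $i$ is generated at time $S_i$ and arrives at time $D_i$, where $D_i=\infty$ if it is lost. The index of the freshest delivered packet and the *age of information* at time $t$ are

$$I(t)=\max\{i:D_i\le t\},\qquad \Delta(t)=t-S_{I(t)}. \tag{1}$$

If these times are independent of the signal, the mean square error equals the mean age.

Sun, Polyanskiy and Uysal-Biyikoglu [1] found the best signal-dependent sampler for one FIFO queue with instantaneous acknowledgments. At low sampling rates its error is one third of that of age-optimal sampling. Their solution uses the fact that only one packet needs to be in flight. This simplification is lost with several hops, parallel paths or late feedback, and such networks are usually designed by minimizing the age. How much estimation accuracy can this practice give away?

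The contributions of this paper are the following.

- For every network without recall (Section III), every causal sampler, every estimator and every horizon $T$,
$$\mathbb E\int_0^T (W_t-\hat W_t)^2dt\ \ge\ (5-2\sqrt6)\,\mathbb E\int_0^T\Delta(t)\,dt. \tag{2}$$
Packets may have arbitrary contents, and the estimator may draw inferences from silence. For sample-and-hold estimation, the reverse inequality holds with constant $5+2\sqrt6$. No stationarity is assumed.

- The supremum, over these networks, of the gain of signal-dependent over age-optimal sampling is exactly $5+2\sqrt6\approx9.90$. In particular, the familiar factor three is not a universal limit.

- The bounds hold for all Gaussian signals with a concave age penalty. In effective dimension $n$, the sharp constant is $(\sqrt{n+2}+\sqrt2)/(\sqrt{n+2}-\sqrt2)$.

- Constant-factor bounds are also proved for Gaussian signals of polynomial growth, for some non-Gaussian signals, and for networks that react to the signal while packets are in flight.

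## II. Related Work

The age of information [2] has been analyzed and optimized for many queueing, multihop and multiple-access networks; see [3], [4]. Its identification with estimation error requires signal-independent timing [1], [5]. This limitation is one motivation for the signal-dependent freshness metrics surveyed in [6].

The literature on signal-dependent sampling treats specific channels. Åström and Bernhardsson [7] found the factor three for an ideal channel, and optimal samplers for that channel appear in [8], [9]. The single-queue solution of [1] was extended to the Ornstein–Uhlenbeck process in [5] and to unreliable transmissions in [10]. Chen, Liao and Saeedi Bidokhti [11] obtained a threefold gain for a threshold policy on a random access channel. Noroozi and Fidler [12] compared periodic and threshold sampling of a counting process in queueing networks. The information carried by silence is handled for ideal channels in [13], [14]. We know of no earlier converse that covers general networks and all policies.

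For an ideal channel and sample-and-hold estimation, (2) is classical. It follows from $\mathbb E\int_0^\tau W_t^2dt=\frac16\mathbb EW_\tau^4$ and

$$(3-\sqrt6)^2\,\mathbb E\tau^2\le \mathbb EW_\tau^4\le(3+\sqrt6)^2\,\mathbb E\tau^2 .$$

These are sharp inequalities of Davis [15], and they also occur in the proof of Lemma 4 of [1]. The extremal stopping times are the square-root boundary times studied by Shepp [16]; see [17] for Bessel processes. What is new here is that the same constant survives arbitrary delays, reordering, estimators and signal memory.

Our potential function is a dual certificate for a stopping problem with a constrained distribution, a type of problem studied in [18], [19]. Building it by integrating a solution of the heat equation is in the spirit of Cox and Wang [20]. Theorem 4 is an analogue, for delayed observations, of the Burkholder–Gundy inequalities [21].

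## III. Main Result

Let $W$ be a vector standard Wiener process for a filtration $(\mathcal F_t)$ satisfying the usual conditions. All randomness unrelated to the signal is placed in $\mathcal F_0$. This includes all service times, channel states, independent signals and random seeds. All processes are taken jointly measurable.

**Signal.** The signal is

$$X_t=\bar X_t+\int_0^t h(t-u)\,dW_u, \tag{3}$$

where $h$ is a deterministic, locally square-integrable matrix function. The $\mathcal F_0$-measurable process $\bar X$ is the contribution of the past and is independent of the network. The sampler knows $\bar X$ and observes the innovations $W$ causally. The *forecast* made at time $s\le t$ and the *age penalty* are

$$X_{t|s}=\bar X_t+\int_0^s h(t-u)\,dW_u,\qquad p(a)=\int_0^a\|h(u)\|_F^2\,du. \tag{4}$$

Thus $\mathbb E|X_t-X_{t|s}|^2=p(t-s)$. We assume $p(a)>0$ for $a>0$.

**Packets.** The times $0=S_0\le S_1\le\cdots$ are stopping times, possibly infinite, with $S_i\to\infty$. The $D_i\ge S_i$ are stopping times, and $D_0=0$.

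**Estimators.** An estimator is any process of the form

$$\hat X_t=\xi_{I(t)}(t), \tag{5}$$

where the function $\xi_i(\cdot)$ is $\mathcal F_{S_i}$-measurable. The *forecast estimator* uses $\xi_i(t)=X_{t|S_i}$. For the Wiener process it is sample-and-hold.

**Networks.** A network is *without recall* if

$$D_i\ \text{ is }\ \mathcal F_{S_i}\text{-measurable for every } i. \tag{6}$$

The sampler need not know $D_i$. Condition (6) says that, once the network's own randomness is fixed, the later course of the signal does not change the fate of a packet. It holds in the following systems, with any feedback.

1. FIFO queues and their tandems, with arbitrary service times, exogenous cross traffic and tail-drop buffers.
2. Non-preemptive parallel servers with FIFO dispatch, and lossy delay lines that reorder packets.
3. Slotted scheduling and random access, where each transmission carries a fresh sample. The scheduler may see every signal.
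4. Relay and gossip networks in which nodes pass on their freshest packet at exogenous epochs, including preemptive exponential servers. Here $D_i$ is taken to be the time at which packet $i$ would arrive if no later packet were sent. This leaves $I(t)$ unchanged.

Under (6), the form (5) is no restriction. On $\{I(t)=i\}$, the contents and arrival times of all received packets are determined by $\mathcal F_{S_i}$, and the absence of later packets is part of the event itself. So (5) includes the conditional mean given all receptions and all silences.

Write

$$\mathsf{err}(T)=\mathbb E\int_0^T|X_t-\hat X_t|^2dt,\qquad \mathsf{age}(T)=\mathbb E\int_0^Tp(\Delta(t))\,dt .$$

Let $n$ be a positive integer, and suppose that

$$\frac{p(a)}a\ \text{ is nonincreasing},\qquad n\|h(a)\|_{\rm op}^2\le\|h(a)\|_F^2\ \text{ for a.e. }a. \tag{7}$$

The second condition always holds with $n=1$. It holds with a given $n$ for $n$ independent identical components, and we call $n$ the *effective dimension*.

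The first condition holds whenever $p$ is concave. Examples are Wiener processes with any covariance, linear systems $dX=AX\,dt+B\,dW$ with $A+A^{\mathsf T}\preceq0$, and fractional Brownian motion with Hurst index at most $1/2$.

**Theorem 1.** *Assume (6) and (7), and let*

$$K_n=\frac{\sqrt{n+2}+\sqrt2}{\sqrt{n+2}-\sqrt2},\qquad\text{so that } K_1=5+2\sqrt6 .$$

*For every sampler, every estimator and every $T>0$,*

$$\mathsf{err}(T)\ge K_n^{-1}\,\mathsf{age}(T). \tag{8}$$

*For every sampler, the forecast estimator also satisfies*

$$\mathsf{err}(T)\le K_n\,\mathsf{age}(T). \tag{9}$$

*Proof.* See Section IV. ∎

The time integral is essential. At a fixed time $t$, the ratio of mean error to mean age can be made arbitrarily small by resampling just before $t$ unless the error is already tiny.

### A. The Price of Signal-Independent Sampling

Consider a network without recall whose behavior does not depend on packet contents. A *policy* is a causal, possibly randomized rule for the sampling and scheduling decisions. We allow any constraints on the joint law of these decisions and the network's randomness, such as limits on rate, energy or interference.

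Let $\mathsf{mmse}_{\rm opt}$ be the infimum of $\limsup_T\mathsf{err}(T)/T$ over feasible policies and estimators. Let $\mathsf{mmse}_{\text{age-opt}}$ be the infimum of $\limsup_T\mathsf{age}(T)/T$ over feasible signal-independent policies.

**Theorem 2.** *Under (7), for every such network and every such set of constraints,*

$$\mathsf{mmse}_{\rm opt}\le\mathsf{mmse}_{\text{age-opt}}\le K_n\,\mathsf{mmse}_{\rm opt}. \tag{10}$$

*For the $n$-dimensional standard Wiener process, $K_n$ cannot be replaced by a smaller constant in any of (8), (9) and (10).*

*Proof.* See Appendix D. ∎

Every lower bound on age for these networks is thus a lower bound on estimation error. Likewise, a signal-independent policy within a factor $c$ of the optimal age is within a factor $cK_n$ of the optimal error.

With several sources, each estimated from its own packets, the proof gives one signal-independent policy that loses at most $K_n$ for all sources simultaneously. Since $K_n=1+2\sqrt{2/n}+O(1/n)$, age-optimal sampling is asymptotically optimal in high effective dimension, uniformly over networks.

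### B. Other Signals and Networks with Recall

Condition (6) can fail when packets are preempted, or when routers act on the signal. Say that such a network has *width* $N$ if it holds at most $N-1$ of the source's packets at a time. Formally, there are stopping times $G_i\ge S_i$, with $G_i=D_i$ whenever $D_i<\infty$, such that for each $s$ at most $N-1$ indices satisfy $S_i\le s<G_i$. A network without recall is assigned $N=1$, however many packets it holds.

**Theorem 3.** *Let $X$ be any adapted process and $\ell\ge0$ any loss. Let $p$ be nondecreasing, with $p(a)/a^\alpha$ positive and nonincreasing for $a>0$. Suppose there are $b,\gamma>0$ such that*

$$\mathbb E[\ell(X_t,\xi)1_E\mid\mathcal F_\rho]\ge b\,p(t-\rho)\,\mathbb P(E\mid\mathcal F_\rho)^{1+\gamma} \tag{11}$$

*for all $t$, all stopping times $\rho\le t$, all $\mathcal F_\rho$-measurable $\xi$ and all events $E$. Then, in a network of width $N$, every estimator (5) satisfies, for all $v\in(0,1)$,*

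$$\mathbb E\int_0^T\ell(X_t,\hat X_t)\,dt\ge b\,(1-v)^\alpha\Big(\frac{v^{1+\alpha}}N\Big)^{\gamma}\mathsf{age}(T). \tag{12}$$

*Every signal (3) satisfies (11) for the squared error, with $p$ as in (4), $b=\pi/6$ and $\gamma=2$. If its $p(a)/a^\alpha$ is nonincreasing, then $\mathsf{age}(T)\le5\cdot7^\alpha N^2\,\mathsf{err}(T)$.*

*Proof.* See Appendix E. ∎

The last assertion covers fractional Brownian motion of every index. It also covers every linear system with no eigenvalue in the open right half-plane, because $ap'(a)/p(a)$ is then bounded. Appendix E verifies (11) for symmetric stable processes as well.

Some growth condition is needed. For $dX=X\,dt+dW$, threshold sampling over an ideal channel keeps the error bounded. The exponential tail rate of the inter-sampling time tends to $1$ as the threshold grows, while $p(a)$ grows like $e^{2a}$. For a large threshold, the average age penalty is therefore infinite.

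### C. Sample-and-Hold Estimation in Any Causal System

For sample-and-hold estimation of the Wiener process, no assumption on the network is needed. Routers may store any number of old samples and release them with full knowledge of the current signal.

**Theorem 4.** *There is an absolute constant $C$ with the following property. If $W$ is scalar and $U$ is adapted, nondecreasing and right-continuous, with $0\le U(t)\le t$, then for all $T$,*

$$\frac1C\,\mathbb E\int_0^T(t-U(t))\,dt\le\mathbb E\int_0^T(W_t-W_{U(t)})^2dt\le C\,\mathbb E\int_0^T(t-U(t))\,dt .$$

*Proof.* See Appendix F. ∎

One cannot allow both unlimited width and arbitrary estimators. Suppose the source emits many numbered copies of one sample at each integer time. A router that watches the signal can release some of them in increasing order, choosing the numbers to encode the current value. The age stays $t-\lfloor t\rfloor$, while the error can be made arbitrarily small.

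## IV. Proof of the Main Result

A sampler lowers the error by selection: it keeps a packet in use only while that packet predicts well. The proof has three steps. First, a counting argument bounds the total amount of selection in any network. Second, an optimal stopping argument bounds what a given amount of selection can do for one packet and one target time. Third, the two bounds are combined.

### A. Counting the Candidates

For a packet $i$ and a target time $t$, let

$$\sigma_i(t)=\inf\{S_j:\ j>i,\ D_j\le t\},\qquad\inf\emptyset=\infty .$$

This is the moment at which packet $i$ is ruled out for use at time $t$. By (6) it is a stopping time. Moreover,

$$\{I(t)=i\}=\{D_i\le t,\ \sigma_i(t)>t\}. \tag{13}$$

For $v\in(0,1)$, let

$$C_i(t,v)=\{S_i<t,\ D_i\le t,\ \sigma_i(t)>S_i+v(t-S_i)\}.$$

On this event, packet $i$ is still a candidate for time $t$ after a fraction $v$ of the interval $[S_i,t]$ has passed.

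**Lemma 1.** *For every nondecreasing $w\ge0$, on every sample path,*

$$\sum_i\int_0^Tw(t-S_i)\,1_{C_i(t,v)}\,dt\le\frac1v\int_0^Tw\Big(\frac{\Delta(s)}v\Big)ds. \tag{14}$$

*Proof.* See Appendix A. ∎

By (7), $p(a/v)\le p(a)/v$. Hence

$$\sum_i\mathbb E\int_0^Tp(t-S_i)\,1_{C_i(t,v)}\,dt\le v^{-2}\,\mathsf{age}(T). \tag{15}$$

The network plays no further role in the proof.

### B. The Per-Packet Stopping Problem

The factor $v^{-2}$ in (15) points to the square-root boundaries whose survival probability decays at that rate. Let

$$\kappa_\pm=n+2\pm\sqrt{2(n+2)}$$

be the roots of $q(y)=y^2-2(n+2)y+n(n+2)$. For $v>0$, define

$$R_-=\{(v,y):0\le y<\kappa_-v\},\qquad R_+=\{(v,y):y>\kappa_+v\}.$$

**Lemma 2.** *For each sign there are a function $H_\pm$ on $(0,1)\times[0,\infty)$ and a continuous function $k_\pm\ge0$ on $(0,1)$ with the following properties. The subscript $\pm$ is omitted.*

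*(a) $H(v,\cdot)$ is convex and 1-Lipschitz, and $0\le H(v,y)\le(\pm(y-\kappa v))^+$. As $v\uparrow1$, $H(v,y)\to(\pm(y-\kappa))^+$.*

*(b) $H$ is $C^1$, and is smooth up to the line $y=\kappa v$ from each side. Off that line,*

$$H_v+nH_y+2yH_{yy}=k(v)\,1_R(v,y). \tag{16}$$

*(c) $\displaystyle\int_0^1\frac{k_-(v)}{v^2}\,dv\le\kappa_--\frac n{K_n}$ and $\displaystyle\int_0^1\frac{k_+(v)}{v^2}\,dv\le nK_n-\kappa_+$.*

*Proof.* See Appendix B. ∎

For fixed $t$, the forecast $s\mapsto X_{t|s}$ is a continuous martingale, whether or not $X$ is Markov. Applying $H_\pm$ to it gives the next bound.

**Lemma 3.** *Fix $i$ and $t$. On $\{S_i<t\}$, put $r=t-S_i$ and $Y=n|X_t-\xi_i(t)|^2/p(r)$. For every stopping time $\sigma\ge S_i$,*

$$\mathbb E\big[(\kappa_--Y)^+1_{\{\sigma>t\}}\mid\mathcal F_{S_i}\big]\le\int_0^1\mathbb P(\sigma>S_i+vr\mid\mathcal F_{S_i})\,k_-(v)\,dv. \tag{17}$$

*If $\xi_i(t)=X_{t|S_i}$, the same holds with $(Y-\kappa_+)^+$ on the left and $k_+$ on the right.*

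*Proof.* See Appendix C. ∎

### C. Summing over Packets and Target Times

*Proof of Theorem 1.* We have $\mathsf{age}(T)\le Tp(T)<\infty$, and the times with $\Delta(t)=0$ form a null set.

Apply (17) with $\sigma=\sigma_i(t)$. Multiply by $p(t-S_i)1_{\{S_i<t,\,D_i\le t\}}$, which is $\mathcal F_{S_i}$-measurable. Then take expectations, integrate over $t\le T$ and sum over $i$.

By (13), the left side is at least $\kappa_-\mathsf{age}(T)-n\,\mathsf{err}(T)$. Bounding the right side by (15) and Lemma 2(c) gives

$$\kappa_-\mathsf{age}(T)-n\,\mathsf{err}(T)\le\mathsf{age}(T)\int_0^1\frac{k_-(v)}{v^2}\,dv\le\Big(\kappa_--\frac n{K_n}\Big)\mathsf{age}(T).$$

This is (8). For the forecast estimator, the second part of Lemma 3 gives in the same way

$$n\,\mathsf{err}(T)-\kappa_+\mathsf{age}(T)\le(nK_n-\kappa_+)\,\mathsf{age}(T),$$

which is (9). ∎

## V. Numerical Values

The table concerns the $n$-dimensional Wiener process. It compares $K_n$ with $(n+2)/n$, the gain of threshold over periodic sampling on an ideal channel at equal rates.

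| $n$ | 1 | 2 | 3 | 6 | 16 | 100 |
|---|---|---|---|---|---|---|
| Gain on an ideal channel | 3 | 2 | 1.67 | 1.33 | 1.13 | 1.02 |
| Supremum $K_n$ over networks | 9.90 | 5.83 | 4.44 | 3 | 2 | 1.33 |
| $K_n$ in dB | 9.96 | 7.66 | 6.48 | 4.77 | 3.01 | 1.22 |

The link in Appendix D that approaches $K_n$ is constructed for the purpose. The gain on a given network can be much smaller.

## VI. Conclusion

For Gaussian signals with a concave age penalty, the age of information determines the optimal estimation error within a factor $5+2\sqrt6$ on every network without recall. This factor is sharp, and it improves to $K_n\to1$ in effective dimension $n$. Constant-factor comparisons persist for wider classes of signals and networks. The best constants in Theorems 3 and 4 remain open.

## Appendix A: Proof of Lemma 1

In the $i$-th integral, substitute $s=S_i+v(t-S_i)$, so that

$$t=t_i(s):=S_i+\frac{s-S_i}v,\qquad dt=\frac{ds}v,\qquad s\in[0,T].$$

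Call $i$ *active at $s$* if $S_i<s$, $D_i\le t_i(s)$ and $\sigma_i(t_i(s))>s$. The left side of (14) is at most

$$\frac1v\int_0^T\sum_{i\text{ active at }s}w\Big(\frac{s-S_i}v\Big)ds .$$

*At most one packet is active at $s$.* Suppose $i<j$ are both active. Since $v<1$ and $S_i\le S_j$, we have $t_j(s)\le t_i(s)$. Hence $D_j\le t_i(s)$, and so $\sigma_i(t_i(s))\le S_j<s$. This is a contradiction.

*If $i$ is active at $s$, then $s-S_i\le\Delta(s)$.* A packet $j>i$ with $D_j\le s$ would have $D_j\le t_i(s)$ and $S_j\le s$, which contradicts $\sigma_i(t_i(s))>s$. Hence $I(s)\le i$.

These two facts and the monotonicity of $w$ give (14). ∎

## Appendix B: Proof of Lemma 2

*Construction.* Let $Z$ be the squared norm of an $(n+2)$-dimensional Wiener process. Define

$$\eta(v,y)=\mathbb P\big((u,Z_u)\in R\text{ for all }u\in[v,1]\ \big|\ Z_v=y\big),$$

which vanishes off $R$. Set

$$H_-(v,y)=\int_y^\infty\eta_-(v,z)\,dz,\qquad H_+(v,y)=\int_0^y\eta_+(v,z)\,dz .$$

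*Part (a).* Two copies of $Z$ can be coupled to stay together after they meet. Hence $\eta_-$ is nonincreasing in $y$ and $\eta_+$ is nondecreasing. In both cases $H_y=\pm\eta$ is nondecreasing, so $H$ is convex in $y$.

The Lipschitz property and the bounds follow from $0\le\eta\le1_R$. As $v\uparrow1$, $\eta(v,y)\to1_R(1,y)$ for $y\ne\kappa$. Dominated convergence gives the stated limit.

*Part (b).* The function $\eta(v,|x|^2)$, $x\in\mathbb R^{n+2}$, is a bounded solution of the backward heat equation. It vanishes continuously on the smooth lateral boundary $|x|^2=\kappa v$. By parabolic regularity [22], it is smooth up to that boundary for $0<v<1$, with derivatives bounded when $v$ ranges over a compact subset of $(0,1)$.

A smooth radial function is a smooth function of $|x|^2$ [23], so $\eta$ is also smooth at $y=0$. In $R$,

$$\eta_v+(n+2)\eta_y+2y\eta_{yy}=0 .$$

Therefore, in $R$,

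$$\partial_y\big(H_v+nH_y+2yH_{yy}\big)=\pm\big(\eta_v+(n+2)\eta_y+2y\eta_{yy}\big)=0 .$$

So the left side of (16) is a function $k(v)$ of $v$ alone in $R$. Outside $R$ we have $H=0$.

Since $\eta=0$ on the line $y=\kappa v$, the functions $H$, $H_v$ and $H_y$ all vanish there. Thus $H$ is $C^1$. Evaluating at the line from inside $R$ gives $k(v)=2\kappa v\,H_{yy}\ge0$, which is continuous in $v$.

*Part (c).* For $x\in\mathbb R^n$ and $v>0$, define

$$\nu(v,x)=c_0\,v^{-2-n/2}\,q\Big(\frac{|x|^2}v\Big)e^{-|x|^2/2v}\,1_R(v,|x|^2), \tag{18}$$

where $c_0$ makes $\nu(1,\cdot)$ a probability density. Inside the region, $\nu$ is positive and is a constant multiple of $\partial_v^2(v^{-n/2}e^{-|x|^2/2v})$. So it solves $\nu_v=\frac12\nabla^2\nu$ there. It vanishes on the boundary, and its total mass is $v^{-2}$.

Under $\nu(1,\cdot)$, the density of $y=|x|^2$ is proportional to $g(y)=q(y)y^{n/2-1}e^{-y/2}$, on $(0,\kappa_-)$ or on $(\kappa_+,\infty)$. Direct differentiation shows that

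$$g(y)=\big(2(n+2-y)y^{n/2}e^{-y/2}\big)',\qquad y\,g(y)=\big(2(n-y)y^{n/2+1}e^{-y/2}\big)' .$$

It follows that

$$\int|x|^2\nu(1,x)\,dx=\frac{\kappa(n-\kappa)}{n+2-\kappa}=\big(\sqrt{n+2}\pm\sqrt2\big)^2=nK_n^{\pm1}. \tag{19}$$

Now let $J(v)=\int H(v,|x|^2)\,\nu(v,x)\,dx\ge0$. We have $\frac12\nabla^2[H(v,|x|^2)]=nH_y+2yH_{yy}$. Green's identity produces no boundary terms, because $H$ and its gradient vanish on the boundary and $\nu$ has Gaussian decay. Thus

$$J'(v)=\int\big(H_v+nH_y+2yH_{yy}\big)\,\nu\,dx=k(v)\,v^{-2}.$$

By (a) and (19),

$$\int_0^1k(v)v^{-2}dv\le J(1-)=\pm\big(nK_n^{\pm1}-\kappa\big). \qquad ∎$$

## Appendix C: Proof of Lemma 3

All expectations in this proof are conditional on $\mathcal F_{S_i}$. For $s\in[S_i,t]$, put

$$Y_s=\frac{n\,|X_{t|s}-\xi_i(t)|^2}{p(r)},\qquad V_s=1-\frac{p(t-s)}{p(r)} .$$

The clock $V$ is $\mathcal F_{S_i}$-measurable, absolutely continuous and nondecreasing. It starts at $0$ and first reaches $1$ at $s=t$. The first condition in (7) gives

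$$V_s\le(s-S_i)/r. \tag{20}$$

By Itô's formula and the second condition in (7),

$$dY_s=n\,dV_s+dM_s,\qquad d\langle M\rangle_s\le4Y_s\,dV_s, \tag{21}$$

where $M$ is a continuous local martingale.

Let $H^\delta(v,y)=\delta^{-1}\int_0^\delta H(v,y+z)\,dz$. This function is $C^{1,2}$ and convex in $y$, and it is within $\delta$ of $H$. Since $H_{yy}\ge0$ and $y\le y+z$, averaging (16) gives

$$H^\delta_v+nH^\delta_y+2yH^\delta_{yy}\le k(v).$$

Let $s_1$ and $s_2$ be the first times at which $V$ equals $\varepsilon$ and $1-\varepsilon$. By (21), convexity and Itô's formula, the process

$$H^\delta(V_s,Y_s)-\int_0^{V_s}k(v)\,dv$$

is a local supermartingale on $[s_1,s_2]$. It is bounded below by Lemma 2(c), so it is a supermartingale.

Stop it at $(\sigma\vee s_1)\wedge s_2$, use $H\ge0$, and let $\delta\to0$. This gives

$$\mathbb E\big[H(1-\varepsilon,Y_{s_2})1_{\{\sigma>t\}}\big]\le\mathbb EH(\varepsilon,Y_{s_1})+\mathbb E\int_0^{V_{\sigma\wedge t}}k(v)\,dv .$$

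By (20), the last term is at most $\int_0^1\mathbb P(\sigma>S_i+vr)\,k(v)\,dv$.

For the lower sign, $H_-(\varepsilon,\cdot)\le\kappa_-\varepsilon$, whatever $\xi_i(t)$ is. For the upper sign with the forecast estimator, $Y_{S_i}=0$, so $\mathbb EH_+(\varepsilon,Y_{s_1})\le\mathbb EY_{s_1}=n\varepsilon$.

Finally let $\varepsilon\to0$. Then $Y_{s_2}\to Y_t=Y$, and Lemma 2(a) and Fatou's lemma complete the proof. ∎

## Appendix D: Proof of Theorem 2

*Step 1: Proof of (10).* Under a signal-independent policy, the times $(S_i,D_i)$ are independent of $W$. The forecast estimator then has $\mathsf{err}(T)=\mathsf{age}(T)$, which gives the first inequality.

Given any feasible policy, let it make its decisions from an independent simulated copy of the signal, while the packets carry forecasts of the true signal. With several sources, simulate all of them. The joint law of the decisions and the network's randomness is unchanged. So the new policy is feasible and signal-independent, and it has the same $\mathsf{age}(T)$. By (8), this is at most $K_n$ times the original error.

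*Step 2: Sharpness of (8) and (9).* Let $X=W$ be $n$-dimensional, so that $p(a)=na$. Fix a sign and take $\nu$ from (18). Let $\varphi$ be the density of $W_2$, and choose $c>0$ with $c\,\nu(1,\cdot)\le\varphi$.

For $L>1$, define a stopping time $\tau\in[2,L+1]$ as follows. At time $2$, continue with probability $c\,\nu(1,W_2)/\varphi(W_2)$, and otherwise stop. After that, stop when $|W_t|^2=\kappa(t-1)$ or $t=L+1$.

For $v\ge1$, $\nu$ is a bounded solution of the heat equation with zero boundary values. Hence $W_{1+v}$ has density $c\,\nu(v,\cdot)$ on $\{\tau>1+v\}$, for $1<v<L$. By (19) and scaling,

$$\mathbb E\int_0^\tau|W_t|^2dt=2n+c\,nK_n^{\pm1}\ln L,\qquad \mathbb E\int_0^\tau nt\,dt=c\,n\ln L+O(1). \tag{22}$$

Repeat this rule over an ideal channel, with sample-and-hold estimation. By the renewal-reward theorem, $\mathsf{err}(T)/\mathsf{age}(T)$ converges to the ratio of the two quantities in (22). That ratio tends to $K_n^{\pm1}$ as $L\to\infty$.

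*Step 3: Sharpness of (10).* Take $\tau$ for the lower sign, and fix $0<a<\mathbb E\tau^2/(2\mathbb E\tau)$. Consider a link that keeps the counter

$$Q(t)=\int_0^t(\Delta(s)-a)\,ds .$$

A packet submitted at time $t$ is delivered at once if $Q(t)\ge0$, and is dropped otherwise. This link ignores contents and satisfies (6).

Since the last delivery, $Q$ has changed by $\Delta^2/2-a\Delta\ge-a^2/2$. Thus $Q\ge-a^2/2$ at all times under every policy, and so $\mathsf{mmse}_{\text{age-opt}}\ge na$.

Now use the following policy. After each delivery, run a fresh copy $\tau_j$ of $\tau$ on the increments of $W$. Once it stops, transmit at the first time at which $Q\ge0$. Every cycle has length at most $\max(L+1,2a)$. The counter at successive deliveries obeys

$$Q_j=\big(Q_{j-1}+\tau_j^2/2-a\tau_j\big)^+ .$$

The increments are i.i.d. with positive mean. So $Q_j\to\infty$, and almost surely only finitely many cycles last beyond $\tau_j$.

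The time-average squared error therefore converges almost surely to $\mathbb E\int_0^\tau|W_t|^2dt/\mathbb E\tau$. It also converges in mean, because bounded age gives the error uniformly bounded fourth moments. Hence

$$\frac{\mathsf{mmse}_{\text{age-opt}}}{\mathsf{mmse}_{\rm opt}}\ge\frac{na\,\mathbb E\tau}{\mathbb E\int_0^\tau|W_t|^2dt}.$$

Let $a\uparrow\mathbb E\tau^2/(2\mathbb E\tau)$ and then $L\to\infty$. By (22), the right side tends to $K_n$. ∎

## Appendix E: Proof of Theorem 3

*Step 1: Counting.* On $\{S_i<t\}$, let $\rho=S_i+v(t-S_i)$; elsewhere let $\rho=t$. For a network without recall, keep the events $C_i(t,v)$ of Section IV. For a network with recall, define instead

$$C_i(t,v)=\{S_i<t\}\cap\big(\{I(\rho)=i\}\cup\{I(\rho)<i,\ G_i>\rho\}\big).$$

In both cases, $C_i(t,v)$ belongs to $\mathcal F_\rho$ and contains $\{S_i<t,\ I(t)=i\}$.

In the second case, make the substitution $s=\rho$ of Appendix A. At most $N$ indices contribute at each $s$, and each has $I(s)\le i$. So (14) holds with an extra factor $N$.

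*Step 2: Proof of (12).* Let $\mu$ be the measure on triples $(\omega,i,t)$, $t\le T$, with density $p(t-S_i)1_{C_i(t,v)}$. Put $P=\mathbb P(I(t)=i\mid\mathcal F_\rho)$. Then

$$\int1\,d\mu\le Nv^{-1-\alpha}\,\mathsf{age}(T),\qquad\int P\,d\mu=\mathsf{age}(T).$$

Apply (11) with $\xi=\xi_i(t)$ and $E=\{I(t)=i\}$, and use $p(t-\rho)\ge(1-v)^\alpha p(t-S_i)$. This gives

$$\mathbb E\int_0^T\ell(X_t,\hat X_t)\,dt\ge b(1-v)^\alpha\int P^{1+\gamma}d\mu .$$

By Hölder's inequality, $\int P^{1+\gamma}d\mu\ge(\int P\,d\mu)^{1+\gamma}/(\int1\,d\mu)^\gamma$. This proves (12).

*Step 3: Verifying (11).* Suppose a real random variable $Z$ has density at most $1/\lambda$. Moving the mass of an event $E$ as close to zero as this bound allows shows that

$$\mathbb E\big[|Z|^\gamma1_E\big]\ge\frac{\lambda^\gamma\,\mathbb P(E)^{1+\gamma}}{2^\gamma(1+\gamma)}. \tag{23}$$

For a signal (3), $X_t-\xi$ is conditionally Gaussian given $\mathcal F_\rho$, with covariance of trace $p(t-\rho)$. Apply (23) with $\gamma=2$ along each eigenvector, where $\lambda^2$ is $2\pi$ times the eigenvalue. Summing gives $b=\pi/6$. With $v=2/3$, the constant in (12) is

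$$\frac{2\pi}{27}\Big(\frac4{27}\Big)^\alpha N^{-2}\ \ge\ \frac1{5\cdot7^\alpha N^2}.$$

For a symmetric $\beta$-stable process with loss $|x-\xi|^\gamma$, $\gamma<\beta$, (23) applies with $\lambda$ proportional to $(t-\rho)^{1/\beta}$. So (11) holds with $p(a)=\mathbb E|X_a-X_0|^\gamma$ and $\alpha=\gamma/\beta$. ∎

## Appendix F: Proof of Theorem 4

Write $\Delta(t)=t-U(t)$ and $A=\mathbb E\int_0^T\Delta(t)\,dt$. We may assume $A>0$. Draw $(\omega,t)$ from the probability measure

$$d\mathbb Q=A^{-1}\Delta(t)\,dt\,d\mathbb P\quad\text{on }\Omega\times[0,T],$$

and put $L=\Delta(t)$. Below, $B$ is a standard Wiener process.

*Step 1: The recent path is typical.* For $\delta\le1/4$, also draw $u$ uniformly from $[U(t)+\delta L,\ U(t)+2\delta L]$. Set

$$B^{u,t}(x)=\frac{W_{u+x(t-u)}-W_u}{\sqrt{t-u}},\qquad x\ge0 .$$

The triple $(\omega,t,u)$ has density $1/(\delta A)$ on its support. On that support,

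$$\Delta(u)\ge u-U(t)\ge\delta(t-u).$$

For fixed $u<t$, the event $\{\Delta(u)\ge\delta(t-u)\}$ belongs to $\mathcal F_u$, so it is independent of $B^{u,t}$ under $\mathbb P$. Its probability, integrated over $u\le T$ and $t>u$, equals $A/\delta$. Hence, for every measurable set $E$ of paths,

$$\mathbb Q(B^{u,t}\in E)\le\delta^{-2}\,\mathbb P(B\in E). \tag{24}$$

*Step 2: The upper bound.* Let $O(x)$ be the oscillation of $W$ on $[U(t),\,U(t)+xL]$, divided by $\sqrt L$. For $\delta=2^{-j}$ with $j\ge2$, define $O_j$ in the same way for the interval $[U(t)+2\delta L,\ U(t)+4\delta L]$.

Since $L/2\le t-u\le L$, we have $O_j\le2\max_{[0,6\delta]}|B^{u,t}|$. By (24),

$$\mathbb Q(O_j>\lambda)\le2\delta^{-2}e^{-\lambda^2/(48\delta)} .$$

Thus $\|O_j\|_{L^2(\mathbb Q)}\le C_0\sqrt{j2^{-j}}$ for an absolute constant $C_0$. Summing,

$$\|O(2^{-m})\|_{L^2(\mathbb Q)}\le C_0\sum_{j\ge m+2}\sqrt{j2^{-j}}. \tag{25}$$

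The integrated error is at most $A\,\mathbb E_{\mathbb Q}[O(1)^2]$. So the case $m=0$ proves the upper bound.

*Step 3: Many times are followed by a window without fresh data.* Let

$$\Lambda(t)=\sup\{s\le T:U(s)\le t\}-t,$$

and call $t$ *good* if $\Lambda(t)>\Delta(t)/4$.

The set $\{(u,s):U(s)<u<s\le T\}$ has area $\int_0^T\Delta$. For a point of this set, both $\Delta$ and $\Lambda$ are at least $(s-u)/2$ at the midpoint $(u+s)/2$. Changing variables to midpoint and half-length gives

$$\int_0^T\Delta\le2\int_0^T\min(\Delta,\Lambda).$$

Times that are not good contribute at most $\frac14\int_0^T\Delta$ to $\int_0^T\min(\Delta,\Lambda)$. Therefore $\mathbb Q(\text{good})\ge1/4$.

For good $t$, the window $[t,t+L/4]$ lies in $[0,T]$, and $U\le t$ throughout it.

*Step 4: The past cannot imitate the future.* Define

$$\Psi(B)=\inf_\phi\int_{7/6}^{5/4}\big(B(x)-B(\phi(x))\big)^2dx,$$

where $\phi$ ranges over nondecreasing maps into $[0,1]$. This functional is continuous in the uniform norm. We claim that $\Psi(B)>0$ almost surely.

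By Helly's selection theorem the infimum is attained. If it is zero, then after making $\phi$ right-continuous we have $B(x)=B(\phi(x))$ on $[7/6,5/4)$.

Take equally spaced points $x_1<\dots<x_m$ across this interval. The reversed path $x\mapsto B(1-x)-B(1)$ must then visit the levels

$$B(x_m)-B(1),\ \dots,\ B(x_1)-B(1)$$

in that order within unit time. The reversed path is a Wiener process independent of these levels. By the strong Markov property, the time it needs has the law of a first passage time to a level at least $\sum_j|B(x_{j+1})-B(x_j)|$. This sum tends to infinity in probability as $m\to\infty$, which proves the claim.

*Step 5: The lower bound.* Put

$$\Gamma=L^{-2}\int_t^{t+L/4}(W_s-W_{U(s)})^2ds .$$

Choose $\lambda>0$ such that

$$\mathbb P\Big(\inf_{c\in\mathbb R}\|B-c\|_{L^2[0,1/8]}\le2\lambda\Big)\le\frac1{32}.$$

By (25), there is an absolute dyadic $\delta\le1/8$ with $\mathbb Q(O(2\delta)>\lambda)\le1/32$. By Step 4, there is an absolute $\varepsilon\in(0,\lambda^2]$ with $\delta^{-2}\,\mathbb P(\Psi(B)\le2\varepsilon)\le1/16$.

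Suppose that $t$ is good and $\Gamma\le\varepsilon$. There are two cases.

*Case 1:* $U(t+L/8)\le U(t)+2\delta L$. Let $B'(x)=(W_{t+xL}-W_t)/\sqrt L$. This is a standard Wiener process under $\mathbb Q$, because $\Delta(t)$ is $\mathcal F_t$-measurable. In this case,

$$\inf_c\|B'-c\|_{L^2[0,1/8]}\le\sqrt\varepsilon+O(2\delta).$$

So Case 1 has probability at most $1/16$.

*Case 2:* $U(t+L/8)>U(t)+2\delta L$. Take $u$ as in Step 1. Then $U(s)\in[u,t]$ for $s\in[t+L/8,\,t+L/4]$. Since $3L/4\le t-u\le L$, this window contains $u+x(t-u)$ for all $x\in[7/6,5/4]$. Hence

$$\Psi(B^{u,t})\le\frac{\varepsilon L^2}{(t-u)^2}\le2\varepsilon .$$

By (24), Case 2 has probability at most $1/16$.

Together with Step 3, the two cases give $\mathbb E_{\mathbb Q}[\Gamma1_{\rm good}]\ge\varepsilon/8$. On the other hand, by Fubini's theorem,

$$A\,\mathbb E_{\mathbb Q}[\Gamma1_{\rm good}]=\mathbb E\int_0^T(W_s-W_{U(s)})^2\left(\int\frac{1\{t\text{ good},\ t\le s\le t+\Delta(t)/4\}}{\Delta(t)}\,dt\right)ds,$$

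where the inner integral is over $t$ with $\Delta(t)>0$. Every contributing $t$ lies in $[U(s),s]$ and satisfies $\Delta(s)\le\frac54\Delta(t)$. The inner integral is therefore at most $5/4$, and

$$\mathbb E\int_0^T(W_s-W_{U(s)})^2ds\ge\frac{\varepsilon}{10}\,A. \qquad ∎$$
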